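# The exact complexity of strong Nash equilibria in graphical games

Claude

*Autonomous unpublished manuscript*

## Abstract

Greco and Scarcello proved that deciding whether a graphical game has a mixed strong Nash equilibrium is $\Sigma_2^P$-hard, and left membership open. We prove that the problem is complete for $\exists\forall\mathbb R$, the second level of the real polynomial hierarchy. Hardness holds for two-action polymatrix games on planar bipartite graphs of maximum degree three, with payoffs in $\{-2,\dots,2\}$, in which each player depends on at most two others. If each player has two actions and depends on at most one other, the problem is in P. We also give tight bounds for verifying strong and Pareto equilibria and for deciding the existence of constrained equilibria.

## 1. Introduction

### 1.1 The problems

In a *graphical game*, the payoff $u_i$ of player $i$ depends on her own action and on the actions of a set of *neighbours*. It is given as a table of rational numbers. As in [GS05], the neighbour relation need not be symmetric. The undirected *dependency graph* joins each player to her neighbours. The game is *polymatrix* if each $u_i$ is a sum of terms that each involve at most one neighbour.

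Profiles are mixed, and players randomize independently. A profile $y\ne x$ *blocks* $x$ if $u_i(y)>u_i(x)$ for every $i$ with $y_i\neq x_i$. A profile is a *strong Nash equilibrium* if no profile blocks it. This agrees with the usual definition, since members who do not move can be dropped from an improving coalition. Following [GS05], a Nash equilibrium is *Pareto* if no other Nash equilibrium gives every player a strictly higher payoff.

We study the problems of [GS05]. Profiles in the input are rational.

- **∃STRONG:** does the game have a strong Nash equilibrium?
- **IS-STRONG, IS-PARETO:** is a given profile a strong, respectively Pareto, Nash equilibrium?
- **CONSTRAINED:** is there a Nash equilibrium satisfying a list of constraints? Each constraint compares one action probability or one player's payoff with a rational number, using $<,\le,=,\ne,\ge$ or $>$. (We do not treat the general functions of several payoffs that [GS05] also allows.)
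- **ANOTHER-NASH:** given an equilibrium and a set $P$ of players, is there an equilibrium that differs from it on $P$?
- **NON-RANDOM:** given $P$, is there an equilibrium in which some player of $P$ does not mix uniformly?

The classes $\exists\mathbb R$, $\forall\mathbb R$ and $\exists\forall\mathbb R$ consist of the problems that reduce in polynomial time to deciding sentences over the reals with the indicated quantifier blocks. We have
$$\Sigma_2^P\cup\exists\mathbb R\cup\forall\mathbb R\subseteq\exists\forall\mathbb R\subseteq\mathrm{PSPACE}.$$
See [SŠ24, SCM24] for background.

### 1.2 Previous results

For two-action games, Greco and Scarcello [GS05] proved that:

- ∃STRONG is $\Sigma_2^P$-hard with five neighbours per player;
- IS-STRONG and IS-PARETO are coNP-hard with four neighbours;
- the other three problems are NP-hard with three neighbours.

They gave no upper bounds, because equilibria can be irrational. For pure strategies, existence of a strong equilibrium is $\Sigma_2^P$-complete [GGS05].

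For a fixed number of players, Gatti, Rocco and Sandholm [GRS13] showed that IS-STRONG is in P. Berthelsen and Hansen [BH22] showed that ∃STRONG is $\exists\mathbb R$-complete for every fixed number $m\ge3$ of players. This implies $\exists\mathbb R$-hardness for graphical games with unboundedly many actions. To our knowledge, $\Sigma_2^P$-hardness and this $\exists\mathbb R$-hardness were the best lower bounds for ∃STRONG in graphical games.

Constrained equilibrium problems are $\exists\mathbb R$-complete for three players with unboundedly many actions [SŠ17, GMVY18, BM16]. Approximate versions are NP-complete in graphical and polymatrix games [SV12, DFS17].

### 1.3 New results

Call a game *elementary* if all of the following hold:

- it is a two-action polymatrix game with payoffs in $\{-2,-1,0,1,2\}$;
- each player has at most two neighbours;
- the dependency graph is planar and bipartite, with maximum degree at most three;
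- each player either has a strictly dominant action or has payoff identically zero.

**Theorem 1.** For graphical games, ∃STRONG is $\exists\forall\mathbb R$-complete and IS-STRONG is $\forall\mathbb R$-complete. Both remain complete for elementary games. IS-STRONG remains complete if, in addition, every player has a strictly dominant action.

Theorem 1 implies both earlier lower bounds for graphical games and supplies a matching upper bound. In particular, ∃STRONG is not in $\Sigma_2^P$ unless $\exists\forall\mathbb R=\Sigma_2^P$.

We deduce it from a universality theorem. A *closed formula* is built with $\wedge$ and $\vee$ from atoms $T\le0$, where $T$ is a term made of variables, binary integers, $+$ and $\times$. With actions $\{0,1\}$, we identify a mixed strategy with the probability of action 1.

**Theorem 2.** Given a closed formula $\Phi(x_1,\dots,x_n,z_1,\dots,z_m)$, one can construct in polynomial time an elementary game whose set of Nash equilibria is $[0,1]^n\times\{\mathbf 0\}$ and whose set of strong Nash equilibria is
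$$\{x\in[0,1]^n:\ \forall z\in[0,1]^m\ \Phi(x,z)\}\times\{\mathbf 0\}.$$

For example, every algebraic number in $[0,1]$ is a coordinate of the unique strong equilibrium of some elementary game.

Finally, we classify all six problems by the number of neighbours.

**Theorem 3.** For two-action games with at most $d$ neighbours per player, the complexities are as follows.

| Problem | $d=1$ | $d=2$ | $d\ge3$ |
|---|---|---|---|
| ∃STRONG | in P | $\exists\forall\mathbb R$-complete | $\exists\forall\mathbb R$-complete |
| IS-STRONG | in P | $\forall\mathbb R$-complete | $\forall\mathbb R$-complete |
| CONSTRAINED, ANOTHER-NASH, NON-RANDOM | in P | NP-complete | $\exists\mathbb R$-complete |
| IS-PARETO | in P | coNP-complete | $\forall\mathbb R$-complete |

Hardness of CONSTRAINED needs only one constraint, on either an action or a payoff.

Theorems 1 and 2 are the main contribution. In the last two rows of the table, the hardness proofs and the case $d=1$ use standard methods. The main work there is membership for $d=2$.

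The use of players as arithmetic gates comes from [DGP09, EY10], where the computation takes place in the equilibrium. In our construction the equilibria are trivial, and the computation takes place in a coalition's deviation. We also use standard dual-rail logic and the standard device of crossing two wires by adding and subtracting their values.

## 2. Cited facts and upper bounds

**Fact A.** Deciding $\exists x\in[0,1]^n\,\forall z\in[0,1]^m\ \Phi(x,z)$ for closed formulas $\Phi$ is $\exists\forall\mathbb R$-hard.

Schaefer and Štefankovič [SŠ24] prove this with quantifiers ranging over $\mathbb R$; in their notation, $\Sigma_2\mathbb R=\Sigma_2^{\le}\mathbb R$. D'Costa et al. [DLNOW21, Theorem 3] reduce that version to the one with quantifiers over $[-1,1]$. An affine substitution gives $[0,1]$.

**Fact B** [OW14]. Deciding whether a rational polynomial of degree at most four is nonnegative on $[0,1]^m$ is $\forall\mathbb R$-hard.

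**Fact C** [AAM22]. Deciding whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution in $[1/2,2]^n$ is $\exists\mathbb R$-hard.

**Fact D** [BPR06, Theorem 14.16]. Consider a first-order formula over the reals with a bounded number of variables, whose integer polynomials have degree at most $D$ and coefficients of at most $\tau$ bits. It is equivalent to a quantifier-free formula whose polynomials have degree $D^{O(1)}$ and coefficients of $\tau D^{O(1)}$ bits.

**Upper bounds.** In any graphical game, each expected payoff is a polynomial with one term per table entry. A profile $x$ is strong exactly when every profile $y$ satisfies
$$y=x\ \ \vee\ \ \bigvee_i\big(y_i\ne x_i\ \wedge\ u_i(y)\le u_i(x)\big).$$
Hence IS-STRONG is in $\forall\mathbb R$ and ∃STRONG is in $\exists\forall\mathbb R$.

Being a Nash equilibrium is a quantifier-free condition of polynomial size. So CONSTRAINED, ANOTHER-NASH and NON-RANDOM are in $\exists\mathbb R$, and IS-PARETO is in $\forall\mathbb R$.

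**Theorem 1 follows from Theorem 2.** For ∃STRONG, use Fact A. For IS-STRONG, use Fact B with $n=0$ and the profile $\mathbf 0$. The construction below has exactly $n$ players without a strictly dominant action, which gives the last assertion of Theorem 1.

## 3. Proof of Theorem 2

We use the same symbol for a player and for her probability of playing 1. Write $[s]=\min(1,\max(0,s))$.

### 3.1 Gate games

A *gate game* has two kinds of players. A *parameter* has no neighbours and payoff zero. A *gate* $v$ has at most two *inputs* $a,b$, which are other players. For now we allow $a=b$. Each gate has a type $G_v$, which determines her payoff.

| Type $G_v$ | Payoff |
|---|---|
| $0,\ \ a,\ \ 2a,\ \ a+b,\ \ a-b,\ \ 2a-b$ | $G_v-v$ |
| $a/2,\ \ (a+b)/2$ | $2G_v-2v$ |
| $a/(2-b)$ | $a-v(2-b)$ |
| $a/(1+b)$ | $a-v(1+b)$ |
| $2a/(1+a)$ | $2a-v(1+a)$ |

A parameter may be used only as the input $b$ of the types $a/(2-b)$ and $a/(1+b)$. A gate of type $a$ is a *copy gate*.

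The payoff expressions are multilinear, so they also give the expected payoffs. They define a polymatrix game with pure payoffs in $\{-2,\dots,2\}$. Three further properties can be read from the table.

- **(G1)** The payoff of $v$ is $C_v\cdot(G_v-v)$, where $C_v\in[1,2]$ depends only on the inputs.
- **(G2)** $G_v=0$ whenever all non-parameter inputs of $v$ are zero.
- **(G3)** $G_v$ is 3-Lipschitz on $[0,1]^2$ in the maximum norm.

Each use of a player as an input is a *wire*. A wire is *rigid* if it leaves a parameter, or if it is the input $b$ of a gate of type $a-b$, $2a-b$ or $a/(1+b)$. All other wires are *flexible*. Each $G_v$ is nondecreasing in its flexible inputs.

Fix values $x$ for the parameters. An *escape at $x$* is an assignment of values in $[0,1]$ to the gates, not all zero, such that every gate satisfies
$$v=0\quad\text{or}\quad v<G_v. \tag{1}$$

**Lemma 4.** The Nash equilibria of a gate game are exactly the profiles $(x,\mathbf 0)$. Such a profile is strong if and only if there is no escape at $x$.

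*Proof.* By (G1), action 0 is strictly dominant for every gate. Parameters are indifferent. This proves the first claim.

By (G2), all payoffs at $(x,\mathbf 0)$ are zero. A parameter cannot gain, so she does not move in a blocking profile. A gate moves exactly when $v>0$, and by (G1) she gains exactly when $v<G_v$. ∎

Condition (1) bounds each gate only from above. We therefore compute every quantity together with its complement, in such a way that a gate falling short can never raise the output.

### 3.2 From formulas to programs

A *program* is a straight-line program with inputs in $[0,1]$, constants 0 and 1, and the operations
$$1-p,\qquad (p+q)/2,\qquad pq,\qquad p\oplus q=\min(1,p+q).$$
All its values lie in $[0,1]$.

**Lemma 5.** From a closed formula $\Phi$ one can compute in polynomial time a program $F$ such that, on the unit cube, $\Phi(x,z)$ holds if and only if $F(x,z)\le1/2$.

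*Proof.* Say that $p$ *encodes* the number $2p-1\in[-1,1]$. On encoded numbers:

- $1-p$ performs negation;
- $(p+q)/2$ performs averaging;
- $pq\oplus(1-p)(1-q)$ performs multiplication.

The values $1/2$ and $1$ encode $0$ and $1$. So we can halve an encoded number, and we can encode $c/2^k$ for any integer $|c|<2^k$ in $O(k)$ steps. A variable $w$ is encoded by $(1+w)/2$.

By induction on a term $T$, we encode $T/2^{k(T)}$ for some $k(T)$ at most the length of $T$. For a product, the exponents add. For a sum, we equalize the exponents by halving and then average, which adds one to the larger exponent. The atom $T\le0$ holds exactly when the resulting value is at most $1/2$.

Finally, replace $\wedge$ by max and $\vee$ by min. These are available because
$$\max(p,q)=p\oplus\big(1-(p\oplus(1-q))\big),\qquad \min(p,q)=1-\max(1-p,1-q).\qquad∎$$

### 3.3 The core

We build an acyclic network of gates, the *core*. It is fed by the parameters $x_1,\dots,x_n$ and by further sources $t_1,\dots,t_N$ called *ports*. In Section 3.4 the ports will become copy gates. Below, every occurrence of $\mathbb 1$ denotes a fresh port.

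For each variable $z_j$, create a copy gate whose input is a fresh port. Call it the *choice gate* $z_j$.

Given $(x,z)$, define *ideal values* as follows. Parameters have values $x$, ports have value 1, and choice gates have values $z$. Every other gate $v$ has value $[G_v]$, evaluated in topological order.

For each value $p$ of the program $F$, we provide two nodes with ideal values $p$ and $\bar p=1-p$.

- **Constants.** Use $\mathbb 1$ and a gate of type 0.
- **The input $z_j$.** Use the choice gate and the gate $\mathbb 1-z_j$.
- **The input $x_i$.** Create the gates
$$\alpha=\frac{\mathbb 1}{2-x_i},\qquad \beta=2\alpha-\mathbb 1,\qquad \gamma=\frac{2\beta}{1+\beta}.$$
Ideally $\beta=x_i/(2-x_i)$, so $\gamma=x_i$. Create a second such chain starting from $\alpha=\mathbb 1/(1+x_i)$. There $\beta=(1-x_i)/(1+x_i)$, so $\gamma=1-x_i$.
- **The operation $1-p$.** Exchange the two nodes.
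- **Averaging.** Use $(p+q)/2$ and $(\bar p+\bar q)/2$.
- **Truncated sum.** The gate $p+q$ has ideal value $p\oplus q$. For the complement, create $\alpha=(\bar p+\bar q)/2$ and then $2\alpha-\mathbb 1$, whose ideal value is $\max(0,1-p-q)$.
- **Product.** Create
$$\alpha=\frac{2q}{1+q},\qquad \beta=\frac p{2-\alpha},\qquad \gamma=\frac{\bar p}2,\qquad \eta=\beta+\gamma,\qquad 2\eta-\mathbb 1 .$$
Ideally $\beta=p(1+q)/2$ and $\eta=(1+pq)/2$, so the last gate has value $pq$. Compute $p\bar q$ in the same way, and obtain the complement as $\bar p+p\bar q$.

Let the output $g$ be a copy gate fed by the node for $F$. Let $s$ be the number of core gates, and put $L=3^s$.

Given port values $t\in[0,1]^N$ and parameter values $x$, call an assignment to the core *admissible* if $0\le v\le[G_v]$ for every core gate. Let $V(t,x)$ be the maximum of $g$ over admissible assignments, and put
$$M(x)=\max_{z\in[0,1]^m}F(x,z).$$

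**Lemma 6.**

1. $V(\mathbf 0,x)=0$, and $|V(t,x)-V(t',x)|\le L\|t-t'\|_\infty$.
2. $V((1,\dots,1),x)=M(x)$.

*Proof.* The admissible assignments are exactly those obtained by choosing $\theta\in[0,1]^s$ and setting
$$v=\theta_v[G_v] \tag{2}$$
in topological order. The output is continuous in $\theta$, so the maximum exists.

For fixed $\theta$ and $x$, the output vanishes at $t=\mathbf 0$ by (G2), and it is $3^s$-Lipschitz in $t$ by (G3). Both properties survive taking the maximum over $\theta$. This proves part 1.

Now let all ports equal 1. For each $z$, the ideal values are admissible. Hence $V\ge M(x)$.

Conversely, take an admissible assignment, and let $z$ be the values of its choice gates. We show by induction that every gate is at most its ideal value for $(x,z)$. Every rigid wire leaves a parameter, a port or a choice gate, so it carries exactly its ideal value. Every flexible wire carries at most its ideal value, by induction. Since $[G_v]$ is nondecreasing in the flexible inputs, the claim follows. Thus $g\le F(x,z)\le M(x)$. ∎

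### 3.4 Closing the loop

In an escape, nothing forces the ports to equal 1, and a smaller port can increase the output. We add a feedback loop in which the loss from lowering a port outweighs that increase.

Put $k=2s+5$ and $\delta=2^{-k}$. Then
$$\delta(8L+9)\le1. \tag{3}$$
Complete the core to a gate game $\Gamma$ as follows.

- Add a gate $r$, the *root*.
- Make $t_1$ a copy gate with input $r$, and make $t_{j+1}$ a copy gate with input $t_j$.
- Add the gates $h_0=t_N/(2-t_N)$ and $h=h_0/2$.
- With $o_0=g$, add the gates $o_j=(o_{j-1}+h)/2$ for $j=1,\dots,k$.
- Give $r$ the type $2a$, with input $a=o_k$.

Deleting the wire into $r$ leaves an acyclic network.

**Lemma 7.** $\Gamma$ has an escape at $x$ if and only if $M(x)>1/2$.

*Proof.* Suppose $M(x)>1/2$. Choose $\theta$ in (2) attaining $V((1,\dots,1),x)$, and put $\theta_v=1$ for the gates outside the core. For $\lambda\in(0,1]$, set $r=1$, and set $v=\lambda\theta_v[G_v]$ for all other gates in topological order.

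At $\lambda=1$ we have $g=M(x)$ and $h=1/2$, so
$$o_k=\delta M(x)+(1-\delta)/2>1/2 .$$
By continuity, $o_k>1/2$ also holds for some $\lambda<1$. For that $\lambda$, the root satisfies $r<2o_k$, and every other positive gate satisfies $v<[G_v]\le G_v$. This is an escape.

Now suppose $M(x)\le1/2$ and that an escape exists. If $r=0$, then (1) and (G2) force every gate to be zero. Hence $r>0$, and so
$$r<2o_k. \tag{4}$$
Put $\tau=t_N$ and $W=V((\tau,\dots,\tau),x)$. The chain of copy gates gives $\tau\le t_j\le r$ for all $j$. An escape is admissible on the core, so Lemma 6 gives
$$g\le W+L(r-\tau).$$
Lemma 6 also gives $W\le L\tau$ and $W\le \frac12+L(1-\tau)$. Therefore
$$W-\frac\tau2\le(L+1)\min(\tau,1-\tau)\le2(L+1)\,\tau(1-\tau).$$
On the other hand,
$$h\le\frac{\tau}{2(2-\tau)}=\frac\tau2-\frac{\tau(1-\tau)}{2(2-\tau)}\le\frac\tau2-\frac{\tau(1-\tau)}4 .$$
Combining these bounds,
$$o_k\le\delta g+(1-\delta)h\le\frac\tau2+\delta L(r-\tau)+\tau(1-\tau)\Big(2\delta(L+1)-\frac{1-\delta}4\Big).$$
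By (3), the last bracket is at most zero and $\delta L\le1/2$. So $o_k\le r/2$, contradicting (4). ∎

By Lemmas 4, 5 and 7, the game $\Gamma$ has the equilibria required by Theorem 2. It remains to put its graph into the required form.

### 3.5 Making the graph planar, bipartite and of degree three

**Lemma 8.** Add to a gate game an acyclic network of new gates, fed by old gates. Redirect some flexible wires, so that a wire that left an old gate $a$ now leaves a new gate $a'$. Suppose that, for each redirected wire:

- (i) $a'\le a$ whenever all new gates satisfy $0\le v\le[G_v]$;
- (ii) $a'=a$ whenever all new gates satisfy $v=[G_v]$.

Then the new game has an escape at $x$ if and only if the old game does.

*Proof.* Take an escape of the new game. Some old gate is positive, since otherwise (G2) would force the new gates to be zero too. By (i) and monotonicity in flexible inputs, the restriction to the old gates satisfies (1) in the old game.

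Conversely, extend an escape of the old game by setting $v=\lambda[G_v]$ on the new gates. For $\lambda<1$, these gates satisfy (1). By (ii), $a'\to a$ as $\lambda\to1$. So for $\lambda$ close to 1, the strict inequalities of the positive old gates still hold. ∎

We apply Lemma 8 in three steps.

**Degree.** For each gate, route all its outgoing flexible wires through one binary tree of copy gates, with a separate leaf for each wire.

In $\Gamma$, rigid wires leave only parameters, ports and choice gates. A parameter has two of them. A port or choice gate has at most one, and it has only one input. So the graph is now simple and has maximum degree at most three.

**Planarity.** Each gate receives at most one rigid wire, and copy gates receive none. The rigid wires therefore form vertex-disjoint paths with one or two edges.

Place the vertices in convex position, with the vertices of each such path consecutive. Draw the edges as chords, perturbed so that no three cross at one point. There are polynomially many crossings, and they involve only flexible wires.

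Replace each crossing, between wires leaving $a$ and $b$, by the following network or its mirror image:

```
 a --> a1 --> c  <-- b1 <-- b
       |      |      |
       v      v      v
   <-- b' <-- c' --> a' -->
```

Here $a_1,b_1,c'$ are copy gates. The gates $c,a',b'$ have types $(a_1+b_1)/2$, $\ 2c'-b_1$ and $2c'-a_1$ respectively. The two wires continue from $a'$ and $b'$.

Under the hypothesis of (i), we have $2c'\le a_1+b_1$. This gives $a'\le a_1\le a$ and $b'\le b_1\le b$. Under the hypothesis of (ii), these inequalities are equalities.

Each new vertex has degree three. The four external wires are flexible, so the crossings can be removed one after another.

**Bipartiteness.** The rigid paths and the six-vertex networks are disjoint bipartite subgraphs. Two-colour each of them properly, and colour the remaining vertices arbitrarily. Every monochromatic edge is then a flexible wire. Subdivide it with a copy gate of the other colour.

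The resulting game is elementary and is constructed in polynomial time. This proves Theorem 2, and hence Theorem 1. ∎

## 4. Strong equilibria with one neighbour

In a two-action game, write $\Delta_i=u_i(1,\cdot)-u_i(0,\cdot)$. This is a multilinear function of the strategies of $i$'s neighbours.

**Proposition 9.** For two-action games with at most one neighbour per player, ∃STRONG and IS-STRONG are in P.

*Proof.* **Reduction to a cycle.** Let $x$ be a Nash equilibrium. A player can gain relative to $x$ only if she has a neighbour who moves. So if $y$ blocks $x$, following neighbours from a moving player leads to a directed cycle whose members all move and gain. Conversely, if all members of a cycle can gain simultaneously, then $x$ is blocked.

Distinct cycles are disjoint, and payoffs on a cycle depend only on that cycle. Equilibria of the cycles extend to the whole game by best responses. It therefore suffices to treat one cycle, in which $i$ depends on $i-1$. An equilibrium of the cycle is strong exactly when no profile raises all its payoffs.

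**Finitely many values suffice.** Let $T_i$ consist of $0$, $1$, and the root of $\Delta_{i+1}$ if that affine function is nonconstant and has a root in $[0,1]$.

Suppose $x$ is strong and $x_i\notin T_i$. Then $i$ is indifferent. Vary $x_i$ between the two adjacent points of $T_i$. The profile remains an equilibrium, and only $u_{i+1}$ changes. It changes affinely, so at one endpoint it is at least its original value. Moving $x_i$ to that endpoint keeps the equilibrium strong. Hence, for ∃STRONG, we may assume $x_i\in T_i$ for all $i$.

**Linearization.** Put $e_i=y_i-x_i$. Then
$$u_i(y)-u_i(x)=\alpha_ie_{i-1}+\Delta_i(x_{i-1})\,e_i+\beta_ie_{i-1}e_i,$$
where $\alpha_i$ depends only on $x_i$, and $\beta_i$ is a constant.

If all players gain, then every $e_i$ is nonzero. Write $e_i=\sigma_i/w_i$ with $\sigma_i=\pm1$ and $w_i>0$. The conditions that $y_i\in[0,1]$ and that $i$ gains become
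$$w_i>0,\qquad 0\le x_iw_i+\sigma_i\le w_i,\qquad \alpha_i\sigma_{i-1}w_i+\Delta_i(x_{i-1})\sigma_iw_{i-1}+\beta_i\sigma_{i-1}\sigma_i>0. \tag{5}$$
For fixed signs, this is a linear system in $w$.

Call $i$ *tied* if $\Delta_i(x_{i-1})=0$. An untied player plays a pure action determined by $x_{i-1}$, so her sign $\sigma_i$ is forced. There are at most two equilibria without tied players, and each is tested by one linear program.

**Blocks.** Any other equilibrium splits the cycle into *blocks*. A block is a tied player $i$ followed by a maximal run $i+1,\dots,j$ of untied players. Since $i$ is tied, the conditions (5) for the block do not involve $w_{i-1}$. Different blocks therefore interact only through signs.

Associate with the block a Boolean $2\times2$ matrix. Its entry $(\sigma,\sigma')$ says whether the block's conditions are feasible with $\sigma_{i-1}=\sigma$ and $\sigma_j=\sigma'$. A constant number of linear programs computes this matrix. The equilibrium is strong exactly when the Boolean product of the matrices around the cycle has zero diagonal. This solves IS-STRONG.

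For ∃STRONG, a block with its strategies is determined by $(i,j,x_{i-1},x_i)$. So there are polynomially many candidate blocks, and they can be listed. We seek a sequence of them that goes once around the cycle, agrees on boundary strategies, and has a product with zero diagonal.

Try every first block. Then use dynamic programming whose state is the current block and the product so far. The product takes at most 16 values. ∎

## 5. Constrained and Pareto equilibria

ANOTHER-NASH and NON-RANDOM are disjunctions of polynomially many instances of CONSTRAINED on the same game. A Nash equilibrium $x$ fails to be Pareto exactly when some equilibrium satisfies all the constraints $u_i>u_i(x)$. For upper bounds it therefore suffices to treat CONSTRAINED.

A two-action profile is an equilibrium exactly when each player satisfies one of
$$(x_i=0,\ \Delta_i\le0),\qquad(x_i=1,\ \Delta_i\ge0),\qquad\Delta_i=0. \tag{6}$$
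Her payoff is $u_i(0,\cdot)$ in the first and third cases, and $u_i(1,\cdot)$ in the second. In each case it is a multilinear function of her neighbours' strategies alone.

### 5.1 One neighbour

All conditions depend only on the signs of polynomially many affine functions of single variables. Their roots split each variable's range into polynomially many points and open intervals. This gives a binary constraint satisfaction problem with domains of polynomial size, on a graph with at most one cycle per component. Try each value of one vertex on the cycle and use dynamic programming on the remaining forest. So CONSTRAINED is in P.

### 5.2 Two neighbours

Guess a case of (6) for each player, and guess a direction for each constraint that uses $\ne$. Membership in NP then follows from the next lemma.

**Lemma 10.** Consider a system of inequalities $f\ge0$ or $f>0$, where each $f$ is a multilinear integer polynomial in at most two variables. Deciding whether it has a solution in $[0,1]^n$ is in NP.

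*Proof.* Check and discard the constant constraints. Add the constraints $X_i\ge0$ and $1-X_i\ge0$. Let $S_\varepsilon$ be the system obtained by replacing each $f>0$ by $f-\varepsilon\ge0$.

Assume the original system is feasible. Then $S_\varepsilon$ is feasible for all sufficiently small $\varepsilon>0$. Its solution set is compact, so it has a lexicographically least point $x$. Call an integer polynomial *small* if its degree and coefficient lengths are bounded by a suitable fixed polynomial in the input size.

**Claim.** For each $i$ there is a small polynomial $Q_i(E,X)$, of degree at most two in $X$, such that $Q_i(\varepsilon,\cdot)$ is nonzero and vanishes at $x_i$.

Call $i$ *anchored* in either of the following cases:

- a one-variable constraint on $X_i$ is tight at $x$;
- some constraint $f$ depends on both $X_i$ and another variable $X_j$, and $\partial_jf$ vanishes at $x_i$.

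In both cases $x_i$ is a root of a nonzero affine polynomial with small coefficients. So the claim holds for anchored indices.

Form a graph whose edges are the tight two-variable constraints with both partial derivatives nonzero at $x$. Along an edge, each variable is an invertible fractional linear function of the other, with nonzero denominator at $x$.

Multiply the corresponding $2\times2$ matrices along a spanning tree of a component $K$. This expresses any coordinate in $K$ as an invertible fractional linear function of any other, with coefficients that are small polynomials in $\varepsilon$. It is therefore enough to prove the claim for one index of $K$.

Suppose $K$ has no anchored index, and let $i$ be its least index. Express all variables of $K$ through $X_i$, substitute into each edge of $K$, and clear denominators. Each edge gives a small polynomial of degree at most two in $X_i$ that vanishes at $x_i$. If one of these polynomials is nonzero at the given $\varepsilon$, we are done.

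Otherwise, decrease $x_i$ slightly and move the rest of $K$ along the fractional linear maps. All edges of $K$ stay tight, and constraints that were not tight stay satisfied.

Consider any other tight constraint $f$ that involves some $j\in K$. Since $j$ is not anchored, $f$ has a second variable $X_l$, and $\partial_lf\ne0$ at $x$. Since $f$ is not an edge, $\partial_jf=0$ at $x$. So $l$ is anchored and lies outside $K$. Moreover $f(\cdot,x_l)$ is constant, so $f$ stays satisfied too.

We have found a lexicographically smaller solution. This contradiction proves the claim.

**Choosing $\varepsilon$.** There are finitely many small polynomials. So along some sequence $\varepsilon\to0$, the tuple $(Q_i)$ is fixed, and each $x_i$ is always the least, or always the greatest, real root of $Q_i(\varepsilon,\cdot)$.

For each constraint of $S_\varepsilon$, consider the following statement about $\varepsilon$: the designated roots of its variables exist and satisfy the constraint. This is a first-order formula with a bounded number of variables and small polynomials.

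By Fact D and Cauchy's root bound, its truth value is constant on $(0,2^{-p}]$, for some $p$ polynomial in the input size. It holds for arbitrarily small $\varepsilon$, so it holds at $\varepsilon=2^{-p}$.

Thus the original system has a solution whose coordinates have the form $(a+b\sqrt c)/e$, with integers $a,b,c,e$ of polynomial length. Guess this solution. Each constraint involves at most two distinct square roots, so it can be checked exactly in polynomial time. ∎

### 5.3 Hardness

Consider systems of inequalities $f_j\ge0$ over $[1/2,2]^n$, where each $f_j$ is multilinear in at most $d$ variables. An equation counts as two inequalities. For $d=3$, feasibility is $\exists\mathbb R$-hard by Fact C, after replacing any equation $x\cdot x=1$ by $x=1$.

For $d=2$, feasibility is NP-hard by reduction from 3-colouring. For each vertex take variables $w_0,w_0',w_1,w_2$, and require
$$w_0'=w_0,\qquad (w_0-\tfrac12)(w_0'-1)\ge0,\qquad (w_0-1)(w_0'-2)\ge0,$$
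$$w_{l+1}(7w_l-8)=5w_l-7\qquad(l=0,1).$$
The first line says that $w_0\in\{\frac12,1,2\}$. The second applies the cyclic permutation $\frac12\mapsto1\mapsto2\mapsto\frac12$. For adjacent vertices with variables $v_l$ and $w_l$, require $v_l+w_l\le3$ for $l=0,1,2$. These three inequalities hold exactly when $v_0\ne w_0$.

In either case, rescale the variables to $[1/4,1]$ and include the inequalities $v_i\ge1/4$ in the system. We may assume that $f_1,\dots,f_m$ are nonconstant, and we scale them so that $|f_j|\le1$ on $[0,1]^n$. Let $v_{i(j)}$ be a variable of $f_j$.

Define a game with players $v_1,\dots,v_n$, $c_1,\dots,c_m$ and $a_0,\dots,a_m$, and payoffs
$$u_{v_i}=u_{a_0}=a_m,$$
$$u_{c_j}=c_jf_j(v)+8v_{i(j)},\qquad u_{a_j}=a_j(a_{j-1}+c_j-2)+a_{j-1}\qquad(1\le j\le m).$$
Each player has at most $d$ neighbours. The game has three properties.

1. In an equilibrium, $a_j>0$ with $j\ge1$ forces $a_{j-1}=c_j=1$. Also, $c_j=1$ forces $f_j(v)\ge0$. So an equilibrium with $a_m>0$ gives a solution of the system.
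2. A solution $v$, together with all $a_j=c_j=1$, is an equilibrium. In it every $c_j$ earns at least 2, and every other player earns 1.
3. Let $x^\circ$ be the profile with all $v_i=a_j=0$ and with each $c_j$ playing a pure best response. This is an equilibrium. In it every $c_j$ earns at most 1, and every other player earns 0.

Since $u_{a_0}=a_m$, feasibility of the system is equivalent to each of the following statements:

- some equilibrium has $a_m=1$;
- some equilibrium has $u_{a_0}=1$;
- some equilibrium differs from $x^\circ$ at $a_m$;
- $x^\circ$ is not Pareto.

This proves hardness of CONSTRAINED, ANOTHER-NASH and IS-PARETO.

For NON-RANDOM we add a matching-pennies pair, as in [GS05], with payoffs
$$u_p=p(2q-1-a_m),\qquad u_q=q(1-2p).$$
If $a_m=0$, equilibrium forces $q=1/2$. If $a_m=1$, then $(p,q)=(0,1)$ is an equilibrium of the pair. So the instance with $P=\{q\}$ is positive exactly when the system is feasible.

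Together with Theorem 1, Proposition 9 and the upper bounds of Section 2, this proves Theorem 3. ∎
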